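\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\soc{\operatorname{soc}}
\def\Ker{\operatorname{Ker}}
\def\bg{\operatorname{bg}}
\def\sd{\operatorname{sd}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\cc{\mathfrak{c}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title{Gorenstein birational subrings and self-dual ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a one-dimensional Cohen--Macaulay local ring with a canonical module.
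We determine which ideals of $R$ are conductors of Gorenstein birational subrings, and obtain a formula for the birational Gorenstein colength of $R$ with no further hypothesis.
When $R$ contains a field, this invariant equals the least colength of a self-dual ideal.
This extends theorems of Kobayashi from colengths one and two to every colength, and answers a question of his.
In mixed characteristic the equality fails, and we identify the only obstruction.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen--Macaulay local ring with a canonical module $\omega$, and put $(-)^\dag=\Hom_R(-,\omega)$.
An ideal $I$ is {\it self-dual} if $I\cong I^\dag$, and {\it canonical} if $I\cong\omega$.
For artinian rings, the work of Teter \cite{Teter}, Huneke--Vraciu \cite{HV}, Ananthnarayan \cite{An} and Ananthnarayan--Avramov--Moore \cite{AAM} relates self-dual ideals of small colength to Gorenstein rings mapping onto $R$.
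Kobayashi \cite{Ko} found a counterpart in dimension one, where Gorenstein subrings take the place of Gorenstein covers.

From now on $\dim R=1$, and $p\ge0$ is the characteristic of $k$.
By a {\it Gorenstein birational subring} of $R$ we mean a Gorenstein local subring $(S,\n)$ over which $R$ is module-finite, and whose total quotient ring is that of $R$.
It is {\it residually rational} if $S/\n=k$.

\begin{dfn}
With the convention $\inf\emptyset=\infty$, we put
\begin{align*}
\bg(R)&=\inf\{\ell_S(R/S)\mid S\text{ is a residually rational Gorenstein birational subring}\},\\
\sd(R)&=\inf\{\ell_R(R/I)\mid I\text{ is a self-dual ideal}\},\\
h(R)&=\inf\{\ell_R(R/\cc)\mid \cc\text{ is a canonical ideal}\}.
\end{align*}
We write $\bg^*(R)$ for the infimum of $\ell_S(R/S)$ over all Gorenstein birational subrings.
\end{dfn}

Each of these numbers vanishes exactly when $R$ is Gorenstein.
The invariant $\bg(R)$ was introduced in \cite{Ko}, where the following is proved (Theorems 1.4, 1.6 and Lemma 2.6 there).

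\begin{thm}[Kobayashi]\label{thK}
\begin{enumerate}[\rm(1)]
\item If $\bg(R)\le1$, then $\sd(R)\le1$. The converse holds if $R$ has an infinite coefficient field.
\item If $R$ is complete and $\bg(R)\le2$, then $\sd(R)\le2$.
\item If $R$ is complete and has an infinite coefficient field, then $\bg(R)\le\sd(R)$.
\end{enumerate}
\end{thm}

Kobayashi asked whether $\sd(R)\le\bg(R)$ always holds \cite[Question 2.9]{Ko}.
Later work gave lower bounds of other kinds.
Herzog--Kumashiro \cite[Corollary 3.2]{HK} proved that the trace ideal of $\omega$ has colength at most $2\bg^*(R)-1$ when $R$ is not Gorenstein, and Dey--Kumashiro \cite[Theorem 3.14]{DK} proved that $h(R)\le2\bg^*(R)$.
(Both papers write $bg$ for our $\bg^*$.)

In this paper we compute $\bg(R)$ and $\bg^*(R)$ for every $R$.
An element in the image of $\ZZ$ in a ring will be called an {\it integer}.
We say that a canonical ideal $\cc$ is {\it admissible} if the socle of $R/\cc$ contains no nonzero integer.
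Colons are taken in the total quotient ring $Q$ of $R$.
Our main result is the following.

\begin{thm}\label{thA}
Let $(R,\m,k)$ be a one-dimensional Cohen--Macaulay local ring with a canonical module, and let $n\ge1$.
Consider the following conditions.
\begin{enumerate}[\rm(1)]
\item $\bg(R)\le n$.
\item There are an admissible canonical ideal $\cc$ and an ideal $I$ with $\cc:I=I$ and $\ell_R(R/I)\le n$.
\item $\sd(R)\le n$.
\item There is a canonical ideal whose colength is even and at most $2n$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$.
The implication $(3)\Rightarrow(1)$ holds if $p\in\m^{2n}$, and $(4)\Rightarrow(3)$ holds if every element of $k$ is a square.
\end{thm}

If $R$ contains a field, then $p=0$ in $R$.
So we get the corollary below, which needs neither completeness nor a coefficient field, and allows $k$ to be finite.

\begin{cor}\label{corA}
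One always has $\sd(R)\le\bg(R)$.
If $R$ contains a field, then
\[
\bg(R)=\sd(R).
\]
If in addition every element of $k$ is a square, then $2\bg(R)$ is the infimum of the even colengths of canonical ideals.
\end{cor}

For $n=1$, admissibility can be read off from the ring $\m:\m$.
This gives the following hypothesis-free form of \cite[Theorem 1.4]{Ko}.

\begin{thm}\label{thB}
Assume that $R$ is not Gorenstein.
Put $B=\m:\m$, and let $D$ be the $k$-algebra $B/(\m^2:_Bp)$.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\bg(R)=1$.
\item $R\cong\End_S(\n)$ for a one-dimensional Gorenstein local ring $(S,\n)$.
\item $\m\cong\m^\dag$, $\dim_kD\ne1$, and $D$ is not a product of an odd number of copies of $\FF_2$.
\end{enumerate}
\end{thm}

Note that $D=0$ if $p\in\m^2$.
The next theorem shows that the obstruction in mixed characteristic does occur, that it can be arbitrarily large, and that the exponent $2n$ in Theorem \ref{thA} is optimal for every $n$.
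In particular, the hypothesis in Theorem \ref{thK}(1) cannot simply be omitted, as it is in the quotation \cite[Fact 3.4]{DK}.

\begin{thm}\label{thC}
Let $p$ be a prime number.
\begin{enumerate}[\rm(1)]
\item The reduced ring $\ZZ_p[[x,y]]/(px,py,xy)$ has self-dual maximal ideal, but has no Gorenstein birational subring.
\item For each $n\ge1$ there is a local domain $R$, finite and free over $\ZZ_p$, with $p\in\m^{2n-1}$, $\sd(R)=n$ and $\bg(R)=n+1$.
\item For each $n\ge2$ there is a local domain $R$, finite and free over $\ZZ_p$, with $\m\cong\m^\dag$ and $\bg(R)=n$.
\end{enumerate}
\end{thm}

Theorem \ref{thA} is deduced in section 2 from Proposition \ref{key}, which describes the conductors of all Gorenstein birational subrings with a given residue field.
Viewing such a subring as a subring of half the length in the artinian ring $R/\cc$ is a familiar idea; see Reid \cite{Reid}.
We study $R/\cc$ through its maximal square-zero ideals, as in Eisenbud--Levine \cite{EL}, using the standard reduction of a bilinear form by an isotropic submodule (see \cite{QSS}).
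Our construction of subrings generalizes Kobayashi's ring $k+I$.

In section 3 we prove Theorems \ref{thB} and \ref{thC}(1).
In section 4 we compute $\bg(R)$ for rings defined by numerical semigroups, and finish the proof of Theorem \ref{thC}.
In section 5 we give the formula for $\bg^*(R)$.
It reads $\bg^*(R)=\min\{\bg(R),h(R)\}$ when $k$ is algebraically closed of characteristic zero.

\section{Proof of Theorem \ref{thA}}

A {\it fractional ideal} is a finitely generated $R$-submodule of $Q$ containing a unit of $Q$.
For fractional ideals $X,Y$ one has $Y:X\cong\Hom_R(X,Y)$, so $X\cong Y$ if and only if $Y=uX$ for a unit $u$ of $Q$.
Let $\cc\cong\omega$ be a fractional ideal.
Canonical duality (\cite[Section 3.3]{BH}, \cite{HKu}) gives
\begin{equation}\label{dual}
\begin{gathered}
\cc:\cc=R,\qquad \cc:(\cc:X)=X,\qquad \cc:(X\cap Y)=(\cc:X)+(\cc:Y),\\
\ell_R((\cc:X)/(\cc:Y))=\ell_R(Y/X)\quad\text{if }X\subseteq Y.
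\end{gathered}
\end{equation}
If $\cc\subseteq X\subseteq R$, then $\cc:X\subseteq R$, and $(\cc:X)/\cc$ is the annihilator of $X/\cc$ in $R/\cc$.
In particular, if $\cc\subseteq\m$, then $R/\cc$ is artinian Gorenstein with socle $(\cc:\m)/\cc$.

If $R$ is not a discrete valuation ring, then $\m:\m=R:\m\ne R$ \cite[Lemma 2.1]{Ko}, so $\m$ is not canonical.
Hence all canonical ideals of a non-Gorenstein ring are properly contained in $\m$.

\begin{lem}\label{lemsd}
An ideal $I$ of finite colength is self-dual if and only if $\cc:I=I$ for some canonical ideal $\cc$.
In this case $\cc\subseteq I$ and $\ell_R(R/\cc)=2\ell_R(R/I)$.
\end{lem}

\begin{proof}
The ``if'' part is clear.
Suppose $I\cong I^\dag$.
Tensoring with $Q$ gives $Q\cong\omega\otimes_RQ$, so $\omega$ is isomorphic to a fractional ideal $K$.
Write $K:I=uI$ with $u$ a unit of $Q$.
Then $\cc=u^{-1}K$ satisfies $\cc:I=I$.
This equality implies $\cc=\cc:R\subseteq\cc:I=I$, and $\ell_R(I/\cc)=\ell_R(R/I)$ by \eqref{dual}.
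\end{proof}

The next lemma is well known; compare \cite[Proposition 3.1]{HK}.

\begin{lem}\label{lemcond}
Let $S$ be a Gorenstein birational subring of $R$ with residue field $k_0$, and put $\cc=S:R$.
Then $\cc$ is a canonical ideal, $S:X=\cc:X$ for all fractional ideals $X$ of $R$, and
\[
2\ell_S(R/S)=[k:k_0]\,\ell_R(R/\cc).
\]
\end{lem}

\begin{proof}
We have $\cc\cong\Hom_S(R,S)\cong\omega$ by \cite[Theorem 3.3.7]{BH}, and $S:X=S:RX=\cc:X$.
By \eqref{dual} over $S$, we get $\ell_S(S/\cc)=\ell_S(R/S)$.
Thus $2\ell_S(R/S)=\ell_S(R/\cc)$.
\end{proof}

Now let $\cc\subsetneq\m$ be a canonical ideal, and put $A=R/\cc$.
Choose any ideal $N$ of $A$ that is maximal subject to $N^2=0$, and set
\[
J=0:_AN,\qquad V=J/N.
\]

\begin{lem}\label{lemform}
One has $\soc A\subseteq N\subseteq J\subseteq\m A$ and $\m J\subseteq N$.
Thus $V$ is a $k$-vector space, and
\[
\ell_R(A)=2\ell_R(N)+\dim_kV.
\]
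Multiplication induces a symmetric $k$-bilinear map $\beta\colon V\times V\to\soc A$ such that $\beta(v,v)\ne0$ for all $v\ne0$.
\end{lem}

\begin{proof}
If $x\in J$ and $x^2=0$, then $(N+Ax)^2=0$, and so $x\in N$.
Since $A$ is not a field, this applies to the elements of $\soc A$.
Hence $N\ne0$ and $J\subseteq\m A$.

Let $j$ be the least positive integer with $\m^jJ\subseteq N$.
If $j\ge2$, then each $x\in\m^{j-1}J$ satisfies $x^2\in(\m^jJ)J\subseteq NJ=0$, so that $x\in N$.
This contradicts the choice of $j$.
Therefore $\m J\subseteq N$ and $\m J^2=0$, and $\beta$ is well defined.
The first sentence of the proof shows that $\beta(v,v)\ne0$ for $v\ne0$.
Finally, $\ell_R(J)=\ell_R(A)-\ell_R(N)$ because $A$ is Gorenstein.
\end{proof}

\begin{prop}\label{key}
Keep the notation above, and let $k_0$ be a subfield of $k$ with $[k:k_0]<\infty$.
The following are equivalent.
\begin{enumerate}[\rm(1)]
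\item $\cc=S:R$ for a Gorenstein birational subring $S$ with residue field $k_0$.
\item There are $k_0$-subspaces $U\subseteq V$ and $W\subsetneq\soc A$ such that
\[
2\dim_{k_0}U=\dim_{k_0}V,\qquad\beta(U,U)\subseteq W,
\]
and $W$ contains every integer that lies in $\soc A$.
\end{enumerate}
For $k_0=k$, condition {\rm(2)} means that $V=0$ and $\cc$ is admissible.
\end{prop}

\begin{proof}
If $k_0=k$, then $W$ must be zero, and the last assertion follows from Lemma \ref{lemform}.

(1) $\Rightarrow$ (2):
Let $N'$ and $J'$ be the preimages of $N$ and $J$ in $R$.
By Lemma \ref{lemcond} and \eqref{dual}, we have $S:N'=J'$ and $S:J'=N'$.
Put $L'=N'+(S\cap J')$, which is a fractional ideal of $S$.
Applying \eqref{dual} over $S$, we obtain
\[
S:L'=J'\cap(S+N')=(J'\cap S)+N'=L',
\]
and hence $\ell_S(J'/L')=\ell_S(L'/N')$.
So $U=L'/N'$ is a $k_0$-subspace of $V$ of half its dimension.

Put $W=(S/\cc)\cap\soc A$.
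This $k_0$-subspace contains the integers lying in $\soc A$.
It is proper, because $\cc$ is the largest ideal of $R$ contained in $S$.
The elements of $U$ have representatives in the ring $S$, so $\beta(U,U)\subseteq W$.

(2) $\Rightarrow$ (1):
The preimage of $k_0$ in $A$ is an artinian local ring.
By Cohen's theorem \cite[Theorems 28.3 and 29.3]{Mat}, it has an artinian local subring $\Lambda$ with maximal ideal $p\Lambda$ and residue field $k_0$.
The ring $\Lambda$ is self-injective, and $A$ has finite length over $\Lambda$.

\medskip
{\it Step 1. There is a $\Lambda$-linear map $\varphi\colon A\to\Lambda$ with $\varphi(\Lambda+W)=0$ and $\varphi(\soc A)\ne0$.}

The socle of $\Lambda$ is simple and is generated by an integer.
The ideal $\Lambda\cap\soc A$ of $\Lambda$ is either zero or $\soc\Lambda$, so it is contained in $W$.
Therefore $(\Lambda+W)\cap\soc A=W$, and the nonzero $k_0$-vector space $(\soc A)/W$ embeds in $A/(\Lambda+W)$.
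Take a nonzero map from this vector space to $\soc\Lambda\cong k_0$, and extend it to $A/(\Lambda+W)$ by self-injectivity.
This gives $\varphi$.

\medskip
Every nonzero ideal of $A$ contains $\soc A$, so $\Ker\varphi$ contains no nonzero ideal.
Thus $(a,b)\mapsto\varphi(ab)$ induces an injection $A\to\Hom_\Lambda(A,\Lambda)$, which is bijective by comparing lengths.
For a $\Lambda$-submodule $X$ of $A$, put $X^\perp=\{a\in A\mid\varphi(aX)=0\}$.
By Matlis duality, $X\mapsto X^\perp$ is an inclusion-reversing involution, and $\ell_\Lambda(X)+\ell_\Lambda(X^\perp)=\ell_\Lambda(A)$.
In particular, it exchanges sums and intersections.

\medskip
{\it Step 2. There is a local subring $C\supseteq\Lambda$ of $A$ with residue field $k_0$ and $C^\perp=C$.}

Let $L$ be the preimage of $U$ in $J$.
The product of two elements of $L$ lies in $W$, so $L\subseteq L^\perp$.
By Lemma \ref{lemform},
\[
2\ell_\Lambda(L)=2\ell_\Lambda(N)+\dim_{k_0}V=\ell_\Lambda(A).
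\]
Hence $L=L^\perp$.
Put
\[
C=\Lambda+(L\cap\Ker\varphi).
\]
We have $W\subseteq\soc A\subseteq N\subseteq L$ and $W\subseteq\Ker\varphi$, so $C$ is closed under multiplication.
As $L\subseteq\m A$, the ring $C$ is local with residue field $k_0$.
Since $\Lambda^\perp=\Ker\varphi\supseteq\Lambda$, the modular law gives
\[
C^\perp=\Ker\varphi\cap(L+\Lambda)=(\Ker\varphi\cap L)+\Lambda=C.
\]

\medskip
{\it Step 3. The preimage $S$ of $C$ in $R$ satisfies {\rm(1)}.}

Since $\cc\subseteq S$ and $A$ is finite over $C$, the ring $R$ is finite over $S$.
So $S$ is noetherian by the Eakin--Nagata theorem \cite[Theorem 3.7]{Mat}, and it is local of dimension one with residue field $k_0$.
Let $\n$ be its maximal ideal.
A non-zerodivisor $x\in\cc$ of $R$ shows that $S$ is Cohen--Macaulay, with total quotient ring $S[1/x]=R[1/x]=Q$.

As $C\subseteq\Ker\varphi$ contains no nonzero ideal of $A$, we have $S:R=\cc$.
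It follows that
\[
S:\n\subseteq S:\cc=(S:R):\cc=\cc:\cc=R.
\]
Put $\overline\n=\n/\cc$.
From $C=C^\perp$ and $\overline\n C=\overline\n$ we get
\[
(S:\n)/\cc=\{a\in A\mid a\overline\n\subseteq C^\perp\}=\overline\n^{\perp}.
\]
Thus $\Ext^1_S(k_0,S)\cong(S:\n)/S\cong\overline\n^{\perp}/C^\perp$ has length $\ell_\Lambda(C/\overline\n)=1$.
Therefore $S$ is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
If $R$ is Gorenstein, then all four conditions hold, with $S=I=\cc=R$.
Assume that it is not, so that Proposition \ref{key} applies to every canonical ideal.

(1) $\Rightarrow$ (2):
Take a residually rational Gorenstein birational subring $S$ with $\ell_S(R/S)\le n$, and put $\cc=S:R$.
By Proposition \ref{key}, $\cc$ is admissible and $N=J$.
So the preimage $I$ of $N$ in $R$ satisfies $\cc:I=I$.
Lemmas \ref{lemsd} and \ref{lemcond} give $\ell_R(R/I)=\ell_S(R/S)$.

(2) $\Rightarrow$ (1):
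The ideal $I/\cc$ is its own annihilator in $R/\cc$, so it is a maximal square-zero ideal.
Choosing it as $N$, we get $V=0$.
Proposition \ref{key} provides a residually rational Gorenstein birational subring $S$ with $S:R=\cc$, and again $\ell_S(R/S)=\ell_R(R/I)$.

(2) $\Rightarrow$ (3) $\Rightarrow$ (4):
This follows from Lemma \ref{lemsd}.

(3) $\Rightarrow$ (2), when $p\in\m^{2n}$:
By Lemma \ref{lemsd}, there are an ideal $I$ and a canonical ideal $\cc$ with $\cc:I=I$ and $\ell_R(R/\cc)=2\ell_R(R/I)\le2n$.
Then $p\in\m^{2n}\subseteq\cc$, so every nonzero integer in $R/\cc$ is a unit.
As $R/\cc$ is not a field, $\cc$ is admissible.

(4) $\Rightarrow$ (3), when every element of $k$ is a square:
We first note that $\dim_kV\le1$ for every canonical ideal.
Otherwise there are linearly independent $v,w\in V$ with $\beta(v,w)=0$.
Choose $a\in k$ with $\beta(w,w)=-a^2\beta(v,v)$.
Then $\beta(w+av,w+av)=0$, contrary to Lemma \ref{lemform}.
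If $\cc$ is as in (4), then $\dim_kV$ is even, and so $V=0$.
The preimage $I$ of $N$ then satisfies $\cc:I=I$, and Lemma \ref{lemsd} gives (3).
\end{proof}

\section{Rings with self-dual maximal ideal}

In this section we prove Theorems \ref{thB} and \ref{thC}(1).
We begin with a lemma on finite-dimensional algebras.

\begin{lem}\label{lemunit}
Let $D$ be a finite-dimensional commutative $k$-algebra, possibly zero.
Let $\lambda\colon D\to k$ be a linear form whose kernel contains no nonzero ideal.
Then $\Ker\lambda$ contains no unit of $D$ if and only if $\dim_kD=1$ or $D$ is a product of an odd number of copies of $\FF_2$.
\end{lem}

\begin{proof}
The case $D=0$ is trivial.
If the nilradical of $D$ is nonzero, then $\lambda$ maps it onto $k$.
So $\lambda(1+z)=0$ for some nilpotent $z$.

Otherwise $D=k_1\times\dots\times k_s$ is a product of fields, and $\lambda$ is nonzero on each factor.
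If $k_i\ne k$ for some $i$, then $\lambda$ takes every value in $k$ on $k_i\setminus\{0\}$.
Setting the other coordinates equal to $1$, we find a unit in $\Ker\lambda$.
If $D=k^s$, then $\Ker\lambda$ contains a unit exactly when $0$ is a sum of $s$ nonzero elements of $k$.
This means that $s\ge2$ if $k\ne\FF_2$, and that $s$ is even if $k=\FF_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(1) $\Rightarrow$ (2):
Let $(S,\n)$ be a Gorenstein birational subring with $\ell_S(R/S)=1$.
Then $S:R=\n$, and this is a canonical ideal of $R$.
So $R=\n:\n\cong\End_S(\n)$.

(2) $\Rightarrow$ (1):
Since $R$ is not Gorenstein, $S$ is not a discrete valuation ring.
Thus we may identify $R$ with $\n:\n=S:\n$, and $\ell_S(R/S)=1$.
As $\ell_R(R/(S:R))\ge2$, Lemma \ref{lemcond} shows that $S$ is residually rational.

(1) $\Leftrightarrow$ (3):
By Theorem \ref{thA}, condition (1) holds if and only if $\cc:\m=\m$ for some admissible canonical ideal $\cc$.
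So we may assume that $\m$ is self-dual, and fix a canonical ideal $\cc_0$ with $\cc_0:\m=\m$.
The canonical ideals $\cc$ with $\cc:\m=\m$ are exactly the ideals $u^{-1}\cc_0$, where $u$ is a unit of $B$.
For such an ideal the socle of $R/\cc$ is $\m/\cc$, so $\cc$ is admissible if and only if $p\in\cc$.
Consequently, (1) holds if and only if the kernel of
\[
\lambda\colon B\to\m/\cc_0\cong k,\qquad b\mapsto pb+\cc_0
\]
contains a unit of $B$.

We have $B=(\cc_0:\m):\m=\cc_0:\m^2$, whence $\cc_0:B=\m^2$.
So the largest ideal of $B$ contained in $\Ker\lambda$ is $\m^2:_Bp$, and this ideal contains $\m$.
Hence $\lambda$ induces a $k$-linear form on $D$ as in Lemma \ref{lemunit}.
Units of $D$ lift to units of the semilocal ring $B$, so that lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(1)]
The ring is $R=\ZZ_p\oplus x\FF_p[[x]]\oplus y\FF_p[[y]]$.
Its maximal ideal is the Jacobson radical of the normalization $\widetilde R=\ZZ_p\times\FF_p[[x]]\times\FF_p[[y]]$.
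Both $\m$ and $\m^\dag$ are isomorphic to fractional ideals of the principal ideal ring $\widetilde R$.
Thus $\m\cong\widetilde R\cong\m^\dag$.

Suppose that $(S,\n)$ is a Gorenstein birational subring.
It contains $\ZZ$ and a power of $\m$, so it contains $\ZZ_p$.
Hence $S=\ZZ_p\oplus\n_1$ and $\n=p\ZZ_p\times\n_1$, where $\n_1=S\cap(x,y)R$.
The image $S_1=\FF_p+\n_1$ of $S$ in $\FF_p[[x]]\times\FF_p[[y]]$ is a reduced local ring of dimension one with two minimal primes.
It is not a discrete valuation ring, so $S_1\subsetneq\n_1:\n_1$ in its total quotient ring.
We obtain
\[
S\subsetneq\ZZ_p\times S_1\subsetneq\ZZ_p\times(\n_1:\n_1)\subseteq S:\n.
\]
This contradicts $\ell_S((S:\n)/S)=1$.
\end{proof}

\section{Rings defined by numerical semigroups}

Let $O$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$.
Let $H$ be a numerical semigroup with $g$ gaps, and fix a positive element $q\in H$.
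The ring $O[t]/(t^q-\pi)$ is a discrete valuation ring with residue field $k$.
We denote its valuation by $v$, so that $v(t)=1$.

For a nonempty set $X\subseteq\ZZ$ which is bounded below and satisfies $X+H\subseteq X$, let $[X]$ be the $O$-span of the $t^x$ with $x\in X$.
It has a basis of monomials, one for each residue class modulo $q$, and its set of values is $X$.
In this section
\[
R=[H].
\]
This is a local domain, finite and free over $O$.
For $O=k[[\pi]]$ it is the usual ring $k[[H]]$.
Since $R$ and its normalization have the same residue field, $\ell_R(Y'/Y)=|v(Y')\setminus v(Y)|$ for fractional ideals $Y\subseteq Y'$.

\begin{prop}\label{propsg}
Let $\Phi$ be the set of odd integers which are not sums of two elements of $\ZZ\setminus H$.
\begin{enumerate}[\rm(1)]
\item $\sd(R)=\frac12(1+\min\Phi)-g$. In particular, this number is $\bg(k[[H]])$ for every field $k$.
\item If $O=\ZZ_p$, $\pi=p$ and $R$ is not Gorenstein, then $\bg(R)=\frac12\bigl(1+\min(\Phi\setminus q\ZZ)\bigr)-g$.
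\end{enumerate}
\end{prop}

\begin{proof}
For $f\in\ZZ$, put $K_f=\{z\in\ZZ\mid f-z\notin H\}$.
Let $\tau(y)$ be the coefficient of $1$ when $y\in Q$ is written in the basis $1,t,\dots,t^{q-1}$ over the fraction field of $O$.
Then
\[
\omega\cong\Hom_O(R,O)\cong\{y\in Q\mid\tau(yR)\subseteq O\}.
\]
The last module is spanned by monomials.
It contains $t^z$ if and only if $z+H$ avoids $-q,-2q,\dots$, that is, $-q-z\notin H$.
So it equals $[K_{-q}]$, and every fractional ideal isomorphic to $\omega$ has the form $\cc=u[K_0]$.
Put $f=v(u)$.
Then $v(\cc)=K_f$, and $\cc$ contains all elements of value greater than $f$.

If $\cc\subseteq R$, then $K_f\subseteq H$, which says that $f$ is not a sum of two elements of $\ZZ\setminus H$.
Conversely, for such $f$ the module $[K_f]=t^f[K_0]$ is a canonical ideal.
In this situation all gaps are at most $f$.
The set $H\setminus K_f=\{z\in H\mid f-z\in H\}$ is obtained from $\{0,\dots,f\}$ by removing the $2g$ distinct numbers $z$ and $f-z$, where $z$ is a gap.
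Hence
\[
\ell_R(R/\cc)=f+1-2g,
\]
which is even exactly when $f\in\Phi$.

Suppose $f\in\Phi$, and put $I=\cc+\{r\in R\mid v(r)>f/2\}$.
Then $I^2\subseteq\cc$, so $I\subseteq\cc:I$.
Half of the elements of $H\setminus K_f$ exceed $f/2$, so
\[
\ell_R(R/I)\le\ell_R(I/\cc)=\ell_R(R/(\cc:I)).
\]
Therefore $I=\cc:I$.
Now (1) follows from Lemma \ref{lemsd} and Corollary \ref{corA}.

For (2), note that $f\ge0$ as $\cc\ne R$.
If $q$ divides $f$, then the integer $p^{f/q}$ has value $f$.
It lies in $\cc:\m$ but not in $\cc$, so $\cc$ is not admissible.
If $q$ does not divide $f$, take $\cc=[K_f]$, so that $\cc:\m=[K_f\cup\{f\}]$.
A nonzero integer in $\cc:\m$ is a unit of $\ZZ_p$ times $t^{jq}$ for some $j$.
Since $jq\ne f$, it belongs to $\cc$.
So this $\cc$ is admissible, and Theorem \ref{thA} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(2) and (3)]
We take $O=\ZZ_p$ and $\pi=p$.

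(2): Let $H$ consist of the nonnegative multiples of $5$ and all integers $z\ge5n-2$, and let $q=10n-5$.
Then $g=4n-2$, and $p=(t^5)^{2n-1}\in\m^{2n-1}$.

The largest gap is $5n-3$, so a sum of two elements of $\ZZ\setminus H$ is at most $10n-6$.
Conversely, let $f\le10n-6$, and put $z=f-(5n-3)$.
If $z\notin H$, then $f=(5n-3)+z$ is such a sum.
If $z\in H$, then $z$ is a multiple of $5$ with $0\le z\le5n-5$, and $f=(5n-4)+(z+1)$ is a sum of two gaps.
Thus $\Phi=\{q,q+2,q+4,\dots\}$.
Proposition \ref{propsg} yields $\sd(R)=n$ and $\bg(R)=n+1$.

(3): The case $n=2$ is the first ring in (2), namely $\ZZ_p[p^{3/5},p^{4/5}]$.
Let $n\ge3$, and put $e=2n-2$.
The semigroup $G=\langle e,e+1\rangle$ is symmetric, with odd Frobenius number $q=e^2-e-1$.
Take $H=G\cup\{q\}$.
Then $g=(q-1)/2$ and $\ZZ\setminus H=\{q-a\mid 0\ne a\in G\}$.

An odd integer $f$ belongs to $\Phi$ if and only if $2q-f$ is not a sum of two nonzero elements of $G$.
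This means that $2q-f\notin G$ or $2q-f\in\{0,e,e+1\}$.
By symmetry of $G$, it is equivalent to
\[
f-q\in G\cup\{q,\,q-e,\,q-e-1\}.
\]
As $e\ge4$, we have $q-e-1\ge e$.
So the two smallest elements of $\Phi$ are $q$ and $q+e$, and the latter is not divisible by $q$.
Proposition \ref{propsg} yields $\sd(R)=1$ and $\bg(R)=1+e/2=n$.
\end{proof}

\section{Subrings with smaller residue field}

We return to an arbitrary one-dimensional Cohen--Macaulay local ring $R$ with a canonical module, and determine the invariant $\bg^*(R)$ used in \cite{HK,DK}.

\begin{thm}\label{thD}
Assume that $R$ is not Gorenstein.
Then
\[
\bg^*(R)=\inf\tfrac12[k:k_0]\,\ell_R(R/\cc),
\]
where $\cc$ runs over the canonical ideals and $k_0$ over the subfields of finite index in $k$ for which condition {\rm(2)} of Proposition \ref{key} holds.
If $k$ is algebraically closed, then
\[
\bg^*(R)=\begin{cases}\bg(R)&\text{if }p>0,\\ \min\{\bg(R),h(R)\}&\text{if }p=0.\end{cases}
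\]
\end{thm}

\begin{proof}
The first formula follows from Lemma \ref{lemcond} and Proposition \ref{key}.

Let $k$ be algebraically closed.
By Artin--Schreier theory \cite[Chapters VI and XI]{Lang}, $k$ has no proper subfield of finite index if $p>0$, while it has a subfield $k_0$ of index two if $p=0$.
This settles the case $p>0$.

Let $p=0$.
By Lemma \ref{lemcond}, a Gorenstein birational subring which is not residually rational has colength at least $h(R)$.
It remains to show that $\bg^*(R)\le h(R)$.
Let $\cc$ be any canonical ideal.
The socle of $R/\cc$ contains no nonzero integer, and we saw in the proof of Theorem \ref{thA} that $\dim_kV\le1$.
Write $V=kv$, where $v$ may be zero.
Then $U=k_0v$ and $W=k_0\beta(v,v)$ satisfy condition (2) of Proposition \ref{key}.
Hence $\bg^*(R)\le\ell_R(R/\cc)$.
\end{proof}

Thus, over an algebraically closed residue field of characteristic zero, the inequality of Dey--Kumashiro has the converse $\bg^*(R)\le h(R)$.
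The following example shows that no bound in terms of $h(R)$ holds for $\bg(R)$, nor for $\bg^*(R)$ in positive characteristic.
It also shows that residual rationality is essential for the inequality $\sd(R)\le\bg(R)$.

\begin{ex}
Let $k$ be a field, and put $R=k[[t,x,y]]/(xy,\,y^3,\,x^2-ty^2)$.
This ring is free over $O=k[[t]]$ with basis $1,x,y,y^2$.
Let $\tau\colon Q\to k((t))$ take the coefficient of $y^2$.
The form $(a,b)\mapsto\tau(ab)$ is nondegenerate, so
\[
\omega\cong K=\{a\in Q\mid\tau(aR)\subseteq O\}=R+O\,t^{-1}x,
\]
and $\ell_R(K/R)=1$.

A unit $u$ of $Q$ is the sum of some nonzero $u_0\in k((t))$ and a nilpotent element.
Multiplication by $u$ on $Q$ has determinant $u_0^4$.
Hence, if $uK\subseteq R$, then $\ell_R(R/uK)=4\operatorname{ord}_t(u_0)-1$.
So every canonical ideal has colength congruent to $3$ modulo $4$, and $tK\subseteq R$ has colength $3$.
By Theorem \ref{thA},
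\[
h(R)=3,\qquad\sd(R)=\bg(R)=\infty.
\]
Theorem \ref{thD} gives $\bg^*(R)=3$ for $k=\mathbb{C}$, and $\bg^*(R)=\infty$ for $k=\overline{\FF}_p$.
\end{ex}

\end{document}
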